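\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Pts}{\textsf{Pt-S}}
\newcommand{\Bes}{\textsf{Be-S}}
\newcommand{\At}{\mathsf{At}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Nst}{\mathfrak{N}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\neps}{\mathrel{\bar\varepsilon}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{First-order base-extension semantics is not axiomatizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Base-extension semantics explains the logical constants through derivability in systems of atomic rules, and it is complete for intuitionistic and ecumenical propositional logic. We show that, for the same kind of rules, no effective calculus is sound and complete once quantifiers are added. The failure occurs with implication and the universal quantifier alone, and it persists when bases must be finitely presented. Over arbitrary bases, validity is recursively isomorphic to true second-order arithmetic. We also determine what remains when validity is required to be preserved by substitution. If absurdity is read as explosion, it is exactly the logic of constant domains. If bases are instead required to be consistent, as in ecumenical semantics, it is a $\Pi^1_2$-complete logic, although its purely classical part is just classical logic.
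\end{abstract}

\section{Introduction}

\emph{Which logic do we get when the logical constants are explained in terms of proofs?} Prawitz~\cite{Prawitz73} conjectured that the answer is intuitionistic predicate logic, and much of proof-theoretic semantics (\Pts) has grown out of attempts to decide whether he was right.

Base-extension semantics (\Bes) gives the question one precise form. One starts with a \emph{base} $S$, a set of inference rules over atomic sentences. The base supports an atom when it derives it, and it supports $A\to B$ when each of its extensions that supports $A$ also supports $B$. For the universal quantifier one puts
\[
\Vdash_S\forall xA\qquad\mbox{iff}\qquad \Vdash_S A[t/x]\ \mbox{ for every closed term }t.
\]
A sentence is valid when every base supports it.

For propositional logic the outcome is well understood. Rules without discharge make implication classical~\cite{Sandqvist09,Makinson}. With discharge implication is intuitionistic, but the introduction-based clause for disjunction validates too much~\cite{PSS15,PS19}. Sandqvist~\cite{Sandqvist15} obtained exactly intuitionistic logic by explaining disjunction through its elimination rule; see~\cite{SPS} for a systematic comparison. Barroso-Nascimento, Pereira and Pimentel~\cite{BPP} then admitted $\bot$ into the rules and required bases to be consistent. This gave a complete \emph{ecumenical} semantics, in which a classical proof is a guarantee of consistency. The propositional part of Prawitz's ecumenical system~\cite{Prawitz15} has since been treated in the same way~\cite{BWP}.

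Prawitz's conjecture and his ecumenical system, however, both concern \emph{predicate} logic. Gheorghiu~\cite{Gheorghiu} stated that Sandqvist's theorem extends to the quantifiers with the same notion of base. Later, Gheorghiu and Pym~\cite{GP} observed that ordinary atomic rules cannot simulate $\forall$-introduction, and proved completeness for richer rules which carry eigenvariable conditions. This leaves two questions. Is the enrichment needed for the theorem, or only for its proof? And which logic do ordinary bases determine?

In this paper we answer both. The enrichment cannot be dropped: for ordinary rules with discharge, validity is not recursively enumerable, whether bases are finitely presented, effective or arbitrary (Theorem~\ref{thm:nonax}). In particular, the intuitionistic completeness theorem of~\cite{Gheorghiu} does not hold as stated, and no effective set of further axioms repairs it. Over arbitrary bases, validity is recursively isomorphic to true second-order arithmetic (Theorem~\ref{thm:soa}). Both results need only $\to$ and $\forall$, so no change to the disputed clauses for $\vee$, $\exists$ and $\bot$ can avoid them. The reason is that a base which admits every finite part of a set of atoms admits the whole set. In short:
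\begin{quote}
\emph{Finite derivations and arbitrary extensions together amount to quantification over sets.}
\end{quote}

It has been argued that a proof-theoretic notion of validity should be closed under substitution~\cite{PSS15,SPS}. We therefore also determine the substitution-closed part of the semantics. Here the two readings of $\bot$, which give the same propositional logic, come apart. Sandqvist's reading yields exactly the logic of constant domains (Theorem~\ref{thm:cd}). The consistency requirement yields a $\Pi^1_2$-complete logic (Theorem~\ref{thm:pi12}).

Some of our tools have a history. Reductions from Trakhtenbrot's theorem are a familiar route to non-axiomatizability, for instance in G\"odel logics~\cite{BPZ}. A related expressibility of finiteness appears in inquisitive logic~\cite{CK}. Maximal bases were used for classical operators in~\cite{Makinson,BPP,BWP}, and connections between \Bes{} and Kripke models are studied in~\cite{PRR}. Our construction of bases from models combines Sandqvist's simulation bases with Esakia's topological Kripke models~\cite{Esakia}.

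Section~\ref{sec:bes} fixes the semantics and Section~\ref{sec:nonax} proves that it is not axiomatizable. Section~\ref{sec:sat} shows how to pass between bases and Kripke models. This is applied to the complexity of validity in Section~\ref{sec:soa} and to substitution in Section~\ref{sec:subst}.

\section{Base-extension semantics}\label{sec:bes}

\subsection{Basic definitions}

We fix an effectively presented countable first-order language without equality. It has infinitely many predicate symbols of each arity $n\geq0$ and infinitely many closed terms. The set of closed terms is $T$, and we identify it with $\NN$ through a computable bijection when convenient. The set of closed atomic formulas is $\At$.

Formulas are built with $\bot,\wedge,\vee,\to,\forall,\exists$. Implication associates to the right and $\neg A$ is $A\to\bot$. A sentence is \emph{pure} if it contains no constants or function symbols. It is an \emph{$(\to,\forall)$-sentence} if it uses no other logical signs. Our metatheory is classical.

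We consider two readings of absurdity. In the \emph{explosive reading}~\cite{Sandqvist15}, the \emph{basic sentences} are the members of $\At$. In the \emph{consistent reading}~\cite{BPP}, $\bot$ is also a basic sentence. Results hold for both readings unless we say otherwise, and $p$ ranges over basic sentences.

\begin{definition}[Rules and deducibility]
A \emph{rule} is a formula built from basic sentences by $\to$ alone. The \emph{level} of $\rho_1\to\dots\to\rho_n\to p$ is $0$ if $n=0$, and otherwise one more than the greatest level of the $\rho_i$. For a set $S$ of rules, $\vdash_S\rho$ means that $\rho$ is derivable from $S$ in minimal implicational logic, where $\bot$ is an ordinary atom.
\end{definition}

This is the usual notion in linear notation. The natural deduction rule which concludes $p$ from $p_1,\dots,p_n$, discharging a finite set $P_i$ of basic sentences above $p_i$, is written
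\[
(P_1\to p_1)\to\dots\to(P_n\to p_n)\to p,
\]
where $P_i\to p_i$ is an iterated implication. It has level at most $2$. A minimal derivation of a basic sentence in long normal form is precisely a derivation by such rules, and likewise at higher levels; see~\cite{NAF}.

\begin{definition}[Bases]
A \emph{basis} is a family of sets of rules, called \emph{bases}. In the consistent reading every base $S$ must satisfy $\nvdash_S\bot$. An \emph{extension} of $S$ is a base of the basis which includes $S$.
\begin{enumerate}
\item For $2\leq\ell\leq\omega$, the \emph{full basis} of level $\ell$ contains all sets of rules of level at most $\ell$ (all consistent ones, in the consistent reading).
\item A \emph{schema} is like a rule, except that its atoms may contain variables. It stands for the set of its closed instances. A basis is \emph{admissible} if it contains $\emptyset$ and is closed under adding a schema of level at most $2$ (provided the result is consistent, in the consistent reading).
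\end{enumerate}
\end{definition}

The semantics of~\cite{Sandqvist15,BPP,Gheorghiu} for intuitionistic operators uses the full basis of level $2$. Full bases are admissible. So are the bases given by finitely many schemata, the recursively enumerable bases, and the bases given by schemata mentioning finitely many constants. The last are the bases of~\cite{GP} without eigenvariable conditions.

\begin{definition}[Support and validity]
Fix a basis. Write $A\Vdash_S B$ if every extension of $S$ that supports $A$ supports $B$. Support of sentences is defined as follows.
\begin{enumerate}
\item $\Vdash_S p$ iff $\vdash_S p$, for basic $p$;
\item in the explosive reading, $\Vdash_S\bot$ iff $\vdash_S p$ for all $p\in\At$;
\item $\Vdash_S A\wedge B$ iff $\Vdash_S A$ and $\Vdash_S B$;
\item $\Vdash_S A\to B$ iff $A\Vdash_S B$;
\item $\Vdash_S\forall xA$ iff $\Vdash_S A[t/x]$ for all $t\in T$;
\item $\Vdash_S A\vee B$ iff, for all extensions $S'$ of $S$ and all $p$, if $A\Vdash_{S'}p$ and $B\Vdash_{S'}p$ then $\vdash_{S'}p$;
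\item $\Vdash_S\exists xA$ iff, for all extensions $S'$ of $S$ and all $p$, if $A[t/x]\Vdash_{S'}p$ for all $t\in T$ then $\vdash_{S'}p$.
\end{enumerate}
A sentence is \emph{valid} if every base supports it.
\end{definition}

In the strong ecumenical semantics of~\cite{BPP}, $S$ supports the classical formula $A^c$ when no extension $S'$ satisfies $A\Vdash_{S'}\bot$. In the consistent reading this is the support condition of $\neg\neg A$. We therefore treat $A^c$ as an abbreviation, and our results on that reading are results on first-order strong ecumenical semantics.

\subsection{Minimal logic and negative translations}

Unless stated otherwise, Kripke models have constant domain $T$, with closed terms naming themselves. They obey the usual clauses, and $\bot$ is forced nowhere.

\begin{lemma}\label{lem:min}
Support is preserved by extensions. The $(\to,\forall)$-sentences supported by a base are closed under derivability in minimal predicate logic.
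\end{lemma}
\begin{proof}
The first claim is an immediate induction. For the second, Clauses 1, 4 and 5 are the forcing clauses of the Kripke model whose worlds are the bases.
\end{proof}

Let $\chi$ be a formula of classical logic, written with $\to,\forall,\bot$, and let $q$ be a nullary predicate not occurring in it. The formula $\chi^q$ results from replacing $\bot$ by $q$ and each atomic formula $\alpha$ by $(\alpha\to q)\to q$. This is the G\"odel--Gentzen translation with $q$ in the role of absurdity, and we use two standard facts about it~\cite[Section 2.3]{TS}. Minimal logic proves $q\to\chi^q$. If $\chi$ follows classically from $\Delta$, then $\chi^q$ follows from $\Delta^q$ in minimal logic.

\section{Failure of axiomatizability}\label{sec:nonax}

In this section the basis is any admissible one. Let $P$ be unary and $q,r$ nullary. Everything rests on the finiteness of atomic derivations.

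\begin{lemma}\label{lem:finite}
If $\Vdash_S\forall xP(x)\to r$, then $\Vdash_S P(t_1)\to\dots\to P(t_m)\to r$ for some $m\geq1$ and $t_1,\dots,t_m\in T$.
\end{lemma}
\begin{proof}
Add the schema $P(x)$ to $S$. Either the result derives $\bot$, or it is a base which supports $\forall xP(x)$ and hence derives $r$. So $S\cup\{P(t_1),\dots,P(t_m)\}$ derives $r$ or $\bot$, for some $t_1,\dots,t_m$. No base derives $\bot$. Hence every extension of $S$ that derives all the $P(t_i)$ derives $r$.
\end{proof}

\begin{example}
The sentence
\[
\forall x\big((P(x)\to r)\to r\big)\to(\forall xP(x)\to r)\to r
\]
is valid. Indeed, Lemma~\ref{lem:finite} replaces the second antecedent by $P(t_1)\to\dots\to P(t_m)\to r$, and the first antecedent removes the $P(t_i)$ one at a time. The sentence is not intuitionistically provable. It fails on the chain $0<1<\cdots$ if $P(j)$ is forced from world $j$ onwards and $r$ is forced nowhere.
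\end{example}

The same phenomenon lets us say that the domain is finite.

\begin{theorem}[Non-axiomatizability]\label{thm:nonax}
Over every admissible basis, the set of valid pure $(\to,\forall)$-sentences is $\Pi^0_1$-hard. In particular, it is not recursively enumerable.
\end{theorem}
\begin{proof}
By Trakhtenbrot's theorem~\cite{Trakhtenbrot}, the set of relational first-order sentences with no finite model is $\Pi^0_1$-complete. Let $\varphi$ be a relational sentence in which $P,q,r$ and the binary predicates $E,N$ do not occur. Let $\varphi'$ be the conjunction of $\varphi$ with $E$ in place of equality, the statement that $E$ is a congruence for the predicates of $\varphi$, and $\forall x\forall y(N(x,y)\leftrightarrow\neg E(x,y))$. Put
\begin{align*}
H_1&=\forall xP(x)\to r,\\
H_2&=\forall x\Big(\big(\forall y(N(x,y)\to P(y))\to r\big)\to q\Big),\\
\varphi^\circ&=H_1\to H_2\to(\varphi')^q\to q.
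\end{align*}
We show that $\varphi^\circ$ is valid iff $\varphi$ has no finite model.

\medskip
($\Leftarrow$) Let $S$ support the three antecedents. By Lemma~\ref{lem:finite}, it supports some $P(t_1)\to\dots\to P(t_m)\to r$. Together with $H_2$, this yields in minimal logic
\[
\forall x\big(N(x,t_1)\to\dots\to N(x,t_m)\to q\big),
\]
and hence $\delta^q$, where $\delta=\forall x(N(x,t_1)\to\dots\to N(x,t_m)\to\bot)$. A classical model of $\varphi'$ and $\delta$ has at most $m$ classes modulo $E$, so its quotient is a finite model of $\varphi$. Thus $\varphi'$ and $\delta$ are classically inconsistent. By the negative translation and Lemma~\ref{lem:min}, $\Vdash_S q$.

\medskip
($\Rightarrow$) Suppose $\varphi$ has a model $M$ with domain $\{1,\dots,m\}$. Expand it to a model of $\varphi'$ by reading $E$ as $=$ and $N$ as $\neq$. Choose distinct closed terms $t_1,\dots,t_m$ and new nullary predicates $a_1,\dots,a_m$, and write $E_i(x)$ for $E(x,t_i)$. Let $S$ be given by the following finitely many schemata, where $1\leq i\leq m$.
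\begin{enumerate}
\item[(a)] $P(t_1)\to\dots\to P(t_m)\to r$.
\item[(b)] $a_i\to E_i(x)\to N(x,y)\to P(y)$ and $(a_i\to r)\to q$.
\item[(c)] $E_i(t_i)$ and $(E_1(x)\to q)\to\dots\to(E_m(x)\to q)\to q$.
\item[(d)] For each $n$-ary predicate $R$ of $\varphi'$ and all $i_1,\dots,i_n$:
\[
\begin{array}{ll}
E_{i_1}(x_1)\to\dots\to E_{i_n}(x_n)\to R(\vec x)&\mbox{if }M\models R(i_1,\dots,i_n),\\[2pt]
E_{i_1}(x_1)\to\dots\to E_{i_n}(x_n)\to R(\vec x)\to q&\mbox{otherwise.}
\end{array}
\]
\item[(e)] In the consistent reading, $\bot\to q$ and $\bot\to r$.
\end{enumerate}

We first show that $S$ derives neither $q$ nor $\bot$. Take a map $h:T\to\{1,\dots,m\}$ with $h(t_i)=i$, and a Kripke frame consisting of a root and leaves $1,\dots,m$. For $R$ in $\varphi'$, force $R(\vec t\,)$ everywhere if $M\models R(h\vec t\,)$, and nowhere otherwise. Force $q$ exactly at the leaves, $a_i$ exactly at leaf $i$, $P(t)$ exactly at the leaves other than $h(t)$, and $r$ nowhere.

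Then (a) holds because no world forces all the $P(t_i)$. The first schema of (b) holds because $h(x)=i\neq h(y)$ makes leaf $i$ force $P(y)$. The second holds because the root does not force $a_i\to r$. The schemata (c) hold because $E_{h(t)}(t)$ is forced everywhere, and (d) and (e) are immediate. The root forces neither $q$ nor $\bot$. So $S$ derives neither, and by admissibility it is a base.

Next, $S$ supports the universal closures of (a)--(d). This is clear for schemata of level at most $1$. For the others, suppose an extension $S'$ supports $\alpha\to s$, where $\alpha\in\At$ and $s\in\{q,r\}$. Then $S'\cup\{\alpha\}$ either is a base or derives $\bot$, and in both cases it derives $s$, using (e) in the second. Thus $\vdash_{S'}\alpha\to s$, and the rule can be applied.

By Lemma~\ref{lem:min}, it remains to derive the three antecedents from (a)--(d) in minimal logic. Clearly (a) gives $H_1$. For $H_2$, assume $\forall y(N(x,y)\to P(y))\to r$. Under the further assumption $E_i(x)$, the first schema of (b) gives $a_i\to r$, and the second gives $q$. So $E_i(x)\to q$ holds for all $i$, and (c) gives $q$.

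Finally, let $\Delta$ consist of the universal closures of (c) and (d) with $\bot$ in place of $q$. The schemata imply $\Delta^q$ in minimal logic. In a classical model of $\Delta$, each element $x$ satisfies some $E_i$. It satisfies only one, since two different indices would give both $E(x,x)$ and its negation by (d). Sending $x$ to its index is a surjection onto $M$ which preserves and reflects the predicates of $\varphi'$. So $\Delta$ classically implies the equality-free sentence $\varphi'$, and $(\varphi')^q$ follows.

Hence $S$ supports the antecedents of $\varphi^\circ$ but not $q$.
\end{proof}

\section{Saturated bases}\label{sec:sat}

From now on the basis is a full basis, of any level $\ell\geq2$.

\subsection{From bases to Kripke models}

\begin{definition}[Saturated bases]
A base is \emph{$p$-maximal} if it does not derive $p$ but all its proper extensions do. It is \emph{saturated} if it is $p$-maximal for some basic $p$. The Kripke model $\mathcal W$ has the saturated bases as worlds, ordered by inclusion, and each world forces the atoms that it derives.
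\end{definition}

\begin{lemma}\label{lem:ext}
Let $S$ be a base and $\Delta$ a set of basic sentences. Suppose that for each finite $F\subseteq\Delta$ some extension of $S$ derives every member of $F$ but not $p$. Then $S\cup\Delta$ is included in a $p$-maximal base. In particular, every base not deriving $p$ has a $p$-maximal extension.
\end{lemma}
\begin{proof}
Since derivations are finite, $S\cup\Delta$ derives neither $p$ nor $\bot$. For the same reason, the bases not deriving $p$ are closed under unions of nonempty chains. Apply Zorn's lemma.
\end{proof}

\begin{theorem}\label{thm:kripke}
$\Vdash_S A$ iff every saturated extension of $S$ forces $A$ in $\mathcal W$. In particular, support and forcing coincide at saturated bases.
\end{theorem}
\begin{proof}
We argue by induction on $A$. The second claim follows from the first at each step, because forcing is persistent. The case of basic sentences is Lemma~\ref{lem:ext}. In the explosive reading, the same lemma shows that $\Vdash_S\bot$ iff $S$ has no saturated extension. The cases of $\wedge$ and $\forall$ are immediate.

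If $\Vdash_S A\to B$, then every saturated extension forcing $A$ supports $A$, hence supports and forces $B$. Conversely, suppose all saturated extensions of $S$ force $A\to B$, and let $S'\supseteq S$ support $A$. Then all saturated extensions of $S'$ force $A$ and therefore $B$, so $\Vdash_{S'}B$.

Let $\Vdash_S A\vee B$, and let $w\supseteq S$ be $p$-maximal. Suppose $w$ supports neither disjunct. Every extension of $w$ which supports one of them is proper, and so derives $p$. Thus $A\Vdash_w p$ and $B\Vdash_w p$, whence $\vdash_w p$, a contradiction. So $w$ forces $A\vee B$. Conversely, suppose all saturated extensions of $S$ force $A\vee B$, and let $S'\supseteq S$ satisfy $A\Vdash_{S'}p$ and $B\Vdash_{S'}p$. Each saturated extension of $S'$ supports a disjunct and so derives $p$. Hence $\vdash_{S'}p$.

The case of $\exists$ is the same, with the instances in place of the disjuncts.
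\end{proof}

Write $M_w$ for the classical structure on $T$ whose true atoms are those derived by $w$.

\begin{lemma}\label{lem:max}
\begin{enumerate}
\item[(i)] $\Vdash_S A\to p$ iff no $p$-maximal extension of $S$ supports $A$.
\item[(ii)] If $w$ is $p$-maximal, then $\Vdash_w A\to p$ iff $\nVdash_w A$.
\item[(iii)] If $w$ is $q$-maximal, then $\Vdash_w\chi^q$ iff $M_w\models\chi$.
\end{enumerate}
\end{lemma}
\begin{proof}
An extension which supports $A$ without deriving $p$ has a $p$-maximal extension, which still supports $A$. This gives (i), and (ii) is a special case.

We prove (iii) by induction on $\chi$. Atoms are handled by (ii), and $\bot$ and $\forall$ are immediate. Every proper extension of $w$ derives $q$, and so supports every $\xi^q$. Hence $w$ supports $\chi_1^q\to\chi_2^q$ iff it supports $\chi_2^q$ or fails to support $\chi_1^q$.
\end{proof}

We can already see that the classical side of ecumenical semantics behaves as intended.

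\begin{corollary}\label{cor:classical}
In the consistent reading, $\Vdash_S A^c$ iff $M_w\models A$ for every maximal consistent $w\supseteq S$. Consequently $(\forall xA)^c$ and $\forall x(A^c)$ are supported by the same bases. For pure $A$, the sentence $A^c$ is valid iff $A$ is classically valid.
\end{corollary}
\begin{proof}
The maximal consistent bases are the $\bot$-maximal ones. They are maximal worlds of $\mathcal W$, where forcing is classical truth. So the first claim follows from Lemma~\ref{lem:max}(i) and (ii), and the second follows from the first.

A classically refutable pure $A$ has a countable countermodel, which we may pull back to $T$ along a surjection. Form a base from the true atoms and the rules $p\to\bot$ for the false atoms $p$. It is consistent, and each maximal consistent extension $w$ has this countermodel as $M_w$.
\end{proof}

\subsection{From Kripke models to bases}

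To refute a sentence we need a base whose saturated extensions form a prescribed model. For upsets $U,V$ of a poset $K$, let $U\Rightarrow V=K\setminus\down(U\setminus V)$ be their Kripke implication.

\begin{definition}[Compact algebras]
A countable family $\mathcal A$ of upsets of a nonempty poset $K$ is a \emph{compact algebra} if:
\begin{enumerate}
\item[(A1)] it is closed under $\Rightarrow$ and, in the consistent reading, contains $\emptyset$;
\item[(A2)] if an intersection of members of $\mathcal A$ is included in $V\in\mathcal A$, then so is some finite subintersection;
\item[(A3)] if $k\nleq k'$, then some member of $\mathcal A$ contains $k$ but not $k'$;
\item[(A4)] each $k\in K$ is maximal in $K\setminus U$ for some $U\in\mathcal A$.
\end{enumerate}
\end{definition}

\begin{theorem}[Realization]\label{thm:real}
Consider a Kripke model on $K$ for finitely many predicate symbols. Suppose that each closed atom is forced on a member of a compact algebra $\mathcal A$. Then there are a base $S$ and an order isomorphism $k\mapsto w_k$ from $K$ onto the saturated extensions of $S$ such that, for sentences $A$ in these predicates, $k$ forces $A$ iff $\Vdash_{w_k}A$.
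\end{theorem}
\begin{proof}
Using the spare predicate symbols, extend the valuation to a \emph{surjection} $v$ from the basic sentences onto $\mathcal A$, with $v(\bot)=\emptyset$ in the consistent reading. Extend $v$ to rules by means of $\Rightarrow$. Let $S$ be the set of all rules of level at most $2$ with value $K$. For a set $S'$ of rules, put $[S']=\bigcap_{\rho\in S'}v(\rho)$.

\medskip
\emph{Step 1: if $v(\rho)=v(p)$, then $\rho$ and $p$ are interderivable in $S$.} If $\rho$ is basic, both $\rho\to p$ and $p\to\rho$ belong to $S$. If $\rho=\rho_1\to\rho_2$, choose basic $p_i$ with $v(p_i)=v(\rho_i)$. Then $(p_1\to p_2)\to p$ and $p\to p_1\to p_2$ belong to $S$, and we apply the induction hypothesis.

\medskip
\emph{Step 2: for $S'\supseteq S$, we have $\vdash_{S'}p$ iff $[S']\subseteq v(p)$.} From left to right, this is the soundness of minimal logic. Conversely, (A2) gives $\rho_1,\dots,\rho_n\in S'$ with $\bigcap_iv(\rho_i)\subseteq v(p)$. Choose basic $p_i$ with $v(p_i)=v(\rho_i)$. Then $S'$ derives each $p_i$ by Step 1, and $p_1\to\dots\to p_n\to p$ belongs to $S$.

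\medskip
\emph{Step 3.} Let $w_k$ be the set of rules $\rho$ of level at most $\ell$ with $k\in v(\rho)$. Then $S\subseteq w_k$, and $[w_k]=\up k$ by (A3) and the surjectivity of $v$. So $k\leq k'$ iff $w_k\subseteq w_{k'}$. By Step 2, $\vdash_{w_k}p$ iff $k\in v(p)$. In particular $w_k$ and $S$ are bases.

If $w\supseteq S$ is $p$-maximal, Step 2 gives some $k\in[w]\setminus v(p)$. Then $w\subseteq w_k$ and $\nvdash_{w_k}p$, so $w=w_k$. Conversely, given $k$, use (A4) to choose $p$ such that $k$ is maximal outside $v(p)$. The base $w_k$ has a $p$-maximal extension. It is of the form $w_{k'}$ with $k'\geq k$ and $k'\notin v(p)$, so $k'=k$.

Thus $k\mapsto w_k$ is an isomorphism of Kripke models onto the part of $\mathcal W$ above $S$. Theorem~\ref{thm:kripke} concludes the proof.
\end{proof}

We shall need three frames, all ordered by the prefix relation. Let $K_n$ be the set of sequences of at most $n$ subsets of $T$, with the topology of a disjoint sum of powers of the Cantor space $2^T$. Let $2^{<\omega}$ be the set of finite binary sequences, and let $2^{\leq\omega}$ contain also the infinite ones. A \emph{cone} is a set $\up s$ with $s$ finite.

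\begin{lemma}\label{lem:algebras}
The following are compact algebras:
\begin{enumerate}
\item[(i)] the clopen upsets of $K_n$;
\item[(ii)] the finite unions of cones in $2^{\leq\omega}$, including $\emptyset$;
\item[(iii)] in the explosive reading, the cofinite upsets of $2^{<\omega}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The space is compact and has countably many clopen sets, which gives countability and (A2). Projections of clopen sets are clopen. So the downward closure of a clopen set is clopen, which gives (A1). A sequence of length $i$ is maximal outside the set of longer sequences, which gives (A4). If $k\nleq k'$, then either $k'$ is shorter than $k$, or they disagree on whether some $t$ belongs to their $j$-th entry. In each case a clopen upset separates them.

(ii) Give $2^{\leq\omega}$ the compact topology generated by the cones and the singletons of finite sequences. Its clopen upsets are the finite unions of cones, so (A2) holds. Downward closure adds only finitely many isolated points to a clopen set, so (A1) holds. If $k\nleq k'$, some finite prefix of $k$ is not a prefix of $k'$, which gives (A3). A finite $s$ is maximal outside $\up(s0)\cup\up(s1)$, and an infinite sequence is maximal outside $\emptyset$.

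(iii) Since $V\subseteq(U\Rightarrow V)$, (A1) holds. Only finitely many points lie outside $V$, which gives (A2). The complements of the sets $\down s$ give (A3) and (A4).
\end{proof}

\section{The complexity of validity}\label{sec:soa}

Let $\Nst=(\NN,+,\times,\varepsilon)$. Here $+$ and $\times$ are ternary relations, and $a\eps e$ means that the $a$-th binary digit of $e$ is $1$. Since $\varepsilon$ is arithmetically definable, true second-order arithmetic is the monadic second-order theory of $\Nst$. Dedekind's axioms and the definition of $\varepsilon$ give a sentence
\[
\theta=\forall X\,\theta_0(X),
\]
with $\theta_0$ first-order, whose models in the full semantics are exactly the copies of $\Nst$.

Let $\mathit{Adj}$ be the first-order sentence which says that some element has no $\varepsilon$-members, and that for all $e,a$ some element has as members exactly $a$ and the members of $e$. It holds in $\Nst$. In any of its models, every finite subset is the set of members of some element.

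\begin{theorem}[Complexity of validity]\label{thm:soa}
Over every full basis, the set of valid sentences and the set of valid pure $(\to,\forall)$-sentences are both recursively isomorphic to true second-order arithmetic.
\end{theorem}

The idea is to let each set quantifier range over the $q_i$-maximal extensions of a base, for a different atom $q_i$. We first define the translation and prove two lemmas about it.

Let $\sigma$ be a sentence of second-order arithmetic, with its set quantifiers in front. By adding vacuous quantifiers, write $\theta\to\sigma$ in the equivalent form
\[
\sigma'=\neg\exists X_1\neg\exists X_2\cdots\neg\exists X_n\,\psi,
\]
with $\psi$ first-order and $n\geq1$. If $\sigma$ is true, then $\sigma'$ holds in all structures. If $\sigma$ is false, then $\sigma'$ fails in $\Nst$.

We use $E,+,\times,\varepsilon$ as predicates of \emph{stage $0$}, with $E$ replacing equality, and $X_i$ as a unary predicate of \emph{stage $i$}. Each such predicate $R$ has a twin $\bar R$ of the same arity. We also use nullary predicates $q_0,\dots,q_n$. Let $\Gamma$ consist of the universal closures of the following formulas.
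\begin{enumerate}
\item[(G1)] $q_n\to q_i$, for $i<n$.
\item[(G2)] $R(\vec x)\to\bar R(\vec x)\to q_n$.
\item[(G3)] $(R(\vec x)\to q_i)\to(\bar R(\vec x)\to q_i)\to q_i$, for $R$ of stage $i$.
\item[(G4)] $E(x,y)\to X_i(x)\to X_i(y)$, for $1\leq i\leq n$.
\item[(G5)] $\big(\forall x(x\eps e\to X_i(x))\to\forall x(x\neps e\to\bar X_i(x))\to q_i\big)\to q_{i-1}$, for $1\leq i\leq n$.
\item[(G6)] $\gamma^{q_0}$, where $\gamma$ says that $E$ is a congruence for the predicates of stage $0$ and that $\mathit{Adj}$ holds.
\end{enumerate}
Finally, put
\[
A_n=\psi^{q_n},\qquad A_{i-1}=A_i\to q_i,\qquad\sigma^*=\Gamma\to(A_0\to q_0)\to q_0,
\]
where $\Gamma\to$ denotes an iterated implication. This is a pure $(\to,\forall)$-sentence.

Call $w_0\subseteq\dots\subseteq w_i$ an \emph{$i$-chain} if $w_0$ supports $\Gamma$ and each $w_j$ is $q_j$-maximal. By (G1), no member of a chain derives $q_n$. Let $R$ have stage $j$. By (G3) and Lemma~\ref{lem:max}(ii), $w_j$ derives $R(\vec t\,)$ or $\bar R(\vec t\,)$, for every $\vec t$. By (G2) it derives only one of them, and later members of the chain derive the same one.

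By (G6) and Lemma~\ref{lem:max}(iii), $M_{w_0}\models\gamma$. Let $M$ be the quotient by $E$ of its stage $0$ part, and write $[t]$ for the class of $t$. By (G4), each $w_j$ with $j\geq1$ determines the subset
\[
Y_j=\{[t]:\ \vdash_{w_j}X_j(t)\}
\]
of $M$, and $[t]\in Y_j$ iff $\vdash_{w_j}X_j(t)$.

\begin{lemma}\label{lem:full}
Let $1\leq i\leq n$. For every $(i-1)$-chain and every subset $Y$ of its structure $M$, the chain extends to an $i$-chain with $Y_i=Y$.
\end{lemma}
\begin{proof}
Put $\Delta=\{X_i(t):[t]\in Y\}\cup\{\bar X_i(t):[t]\notin Y\}$, and let $F\subseteq\Delta$ be finite. By $\mathit{Adj}$, there is $e\in T$ such that the members of $[e]$ are exactly the $[t]$ with $X_i(t)\in F$. Then $w_0$ derives $t\eps e$ whenever $X_i(t)\in F$, and it derives $t\neps e$ whenever $\bar X_i(t)\in F$.

The base $w_{i-1}$ supports (G5) and does not derive $q_{i-1}$. So some extension of it supports both $\forall x(x\eps e\to X_i(x))$ and $\forall x(x\neps e\to\bar X_i(x))$ without deriving $q_i$. This extension derives every member of $F$. By Lemma~\ref{lem:ext}, some $q_i$-maximal base $w_i$ includes $w_{i-1}\cup\Delta$. As $w_i$ does not derive $q_n$, (G2) gives $Y_i=Y$.
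\end{proof}

\begin{lemma}\label{lem:truth}
For every $i$-chain, $\Vdash_{w_i}A_i$ iff $(M,Y_1,\dots,Y_i)\models\neg\exists X_{i+1}\cdots\neg\exists X_n\psi$.
\end{lemma}
\begin{proof}
We use downward induction on $i$. For $i=n$ this is Lemma~\ref{lem:max}(iii), since the relevant part of $M_{w_n}$ has quotient $(M,Y_1,\dots,Y_n)$. By Lemma~\ref{lem:max}(i), $w_{i-1}$ supports $A_i\to q_i$ iff no $q_i$-maximal extension $w_i$ supports $A_i$. Each such extension determines a subset $Y_i$ of $M$, and by Lemma~\ref{lem:full} every subset is obtained in this way. The induction hypothesis now gives the claim for $i-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:soa}]
We show that $\sigma$ is true iff $\sigma^*$ is valid.

\medskip
($\Rightarrow$) Let $S$ support $\Gamma$. Each $q_0$-maximal extension of $S$ is a $0$-chain. Since $\sigma'$ holds in all structures, it supports $A_0$ by Lemma~\ref{lem:truth}. By Lemma~\ref{lem:max}(i) and (ii), $\Vdash_S(A_0\to q_0)\to q_0$.

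\medskip
($\Leftarrow$) Suppose $\sigma$ is false. Identify $T$ with $\NN$ and define a Kripke model on $K_n$. At every point, interpret the predicates of stage $0$ as in $\Nst$, with $E$ as identity, and their twins as the complements. At a point $(Y_1,\dots,Y_j)$, force
\[
q_i\ \mbox{ iff }\ j>i,\qquad X_i(t)\ \mbox{ iff }\ j\geq i\mbox{ and }t\in Y_i,\qquad\bar X_i(t)\ \mbox{ iff }\ j\geq i\mbox{ and }t\notin Y_i.
\]
Every atom is forced on a clopen upset, and (G1), (G2) and (G4) clearly hold.

A point not forcing $q_i$ lies below a point of length exactly $i$. That point forces $R(\vec t\,)$ or $\bar R(\vec t\,)$, for $R$ of stage $i$, but not $q_i$. This gives (G3). A point not forcing $q_{i-1}$ lies below a point of length $i$ whose last entry is the set of members of $e$. That point refutes the antecedent of (G5), so (G5) holds.

Apply Theorem~\ref{thm:real} and Lemma~\ref{lem:algebras}(i), and let $w_0$ correspond to the root. The root is the only point not forcing $q_0$, so $w_0$ is its own $q_0$-maximal extension. It supports (G6) by Lemma~\ref{lem:max}(iii). Thus $w_0$ is a $0$-chain with $M\cong\Nst$. By Lemma~\ref{lem:truth}, it does not support $A_0$. So it supports $\Gamma$ and $A_0\to q_0$ but not $q_0$, and $\sigma^*$ is not valid.

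\medskip
For the upper bound, code bases as sets of natural numbers. Being a base and being derivable are arithmetical conditions. Unfolding the support clauses along a sentence $A$ therefore produces, effectively, a sentence of second-order arithmetic which expresses the validity of $A$. All these reductions can be made injective by padding. Sets which are one-one reducible to each other are recursively isomorphic, by Myhill's theorem~\cite{Rogers}.
\end{proof}

\begin{remark}
Support of an $(\to,\forall)$-sentence depends only on Clauses 1, 4 and 5. The lower bounds of Theorems~\ref{thm:nonax} and~\ref{thm:soa} therefore survive any change to the other clauses, and any addition of classical operators. They apply, for example, when $\vee$ and $\exists$ are explained by their introduction rules.
\end{remark}

\section{Validity under substitution}\label{sec:subst}

The preceding arguments use special properties of atoms. One may hope that a better-behaved logic appears when such properties are disregarded.

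\begin{definition}[Structural validity]
A \emph{substitution} replaces each $n$-ary predicate $P$ by a formula $B_P(x_1,\dots,x_n)$ with no further free variables, avoiding capture. A pure sentence is \emph{structurally valid} if all its substitution instances are valid.
\end{definition}

We shall use a standard unravelling of countable frames.

\begin{lemma}\label{lem:unravel}
Let $K$ be a countable poset with a least element. There is a monotone map $f:2^{<\omega}\to K$ which preserves the root and such that, whenever $f(s)\leq k$, some $s'\geq s$ has $f(s')=k$. Pulling back a valuation along $f$ preserves forcing.
\end{lemma}
\begin{proof}
List $K$ as $k_0,k_1,\dots$, with each element occurring infinitely often. Starting from the root, put $f(s0)=f(s)$. Put $f(s1)=k_{|s|}$ if $f(s)\leq k_{|s|}$, and $f(s1)=f(s)$ otherwise. Given $k\geq f(s)$, choose $j\geq|s|$ with $k_j=k$, and take $s'=s0^{j-|s|}1$. Forcing is preserved by the usual induction.
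\end{proof}

Fix a computable enumeration $(s_t)_{t\in T}$ of $2^{<\omega}$.

\subsection{The explosive reading}

The logic of constant domains $\CD$ is intuitionistic predicate logic with the schema
\[
\forall x(A\vee B)\to A\vee\forall xB\qquad(x\mbox{ not free in }A).
\]
By G\"ornemann's theorem~\cite{Gornemann}, its theorems are the sentences true in all Kripke models with constant domains. By the L\"owenheim--Skolem theorem, countable rooted models suffice.

For pure $A$, let $A^\forall$ result from replacing each predicate $P(\vec x)$ by $\forall yP'(\vec x,y)$, with $P'$ new.

\begin{theorem}[Structural validity, explosive reading]\label{thm:cd}
In the explosive reading, the following are equivalent for pure $A$: (i) $A$ is a theorem of $\CD$; (ii) $A$ is structurally valid; (iii) $A^\forall$ is valid.
\end{theorem}
\begin{proof}
Substitution instances of theorems of $\CD$ hold in $\mathcal W$. So (i) implies (ii) by Theorem~\ref{thm:kripke}, and clearly (ii) implies (iii).

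Suppose (i) fails. Pull back a countable rooted countermodel along a surjection from $T$ onto its domain, and apply Lemma~\ref{lem:unravel}. This gives a countermodel on $K=2^{<\omega}$ with domain $T$. Define a second model on $K$ by forcing $P'(\vec a,t)$ on
\begin{equation}\label{eq:prime}
\begin{cases}
K&\mbox{if $s_t$ forces $P(\vec a)$,}\\
K\setminus\down s_t&\mbox{otherwise.}
\end{cases}
\end{equation}
The nodes not forcing $P(\vec a)$ form a downset. Hence $\forall yP'(\vec a,y)$ is forced in the second model exactly where $P(\vec a)$ is forced in the first. So the second model refutes $A^\forall$. Its atoms are forced on cofinite upsets, and Theorem~\ref{thm:real} with Lemma~\ref{lem:algebras}(iii) shows that $A^\forall$ is not valid.
\end{proof}

\subsection{The consistent reading}

In the explosive reading, the union of a chain of saturated bases may derive every atom, and it then disappears from $\mathcal W$. In the consistent reading this cannot happen, since every chain lies below a maximal consistent base. We now show that these limits cannot be removed by substitution.

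\begin{definition}[Tree models]
A \emph{tree model} is a Kripke model on $2^{\leq\omega}$, for finitely many predicates, with the following property. There is $Z_0\subseteq\NN$ such that, for each predicate $P$, the relation ``$\beta$ forces $P(\vec a)$'' between infinite sequences $\beta$ and tuples $\vec a$ is arithmetical in $Z_0$.
\end{definition}

Let $\Sigma_A$ consist of the closed instances of subformulas of $A$ and the closed atoms formed with its predicates.

\begin{proposition}\label{prop:tree}
In the consistent reading, the following are equivalent for pure $A$.
\begin{enumerate}
\item[(i)] $A$ is not structurally valid.
\item[(ii)] There are a Kripke model on $2^{<\omega}$ refuting $A$ and classical structures $M_\beta$ on $T$, for $\beta\in2^\omega$, such that:
\begin{itemize}
\item the atomic diagram of $M_\beta$ is uniformly arithmetical in $\beta$ and a fixed parameter $Z_0$;
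\item every member of $\Sigma_A$ forced at a finite prefix of $\beta$ is true in $M_\beta$.
\end{itemize}
\item[(iii)] Some tree model refutes $A$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i)$\Rightarrow$(ii). By Theorem~\ref{thm:kripke}, some instance of $A$ fails at a world $w$ of $\mathcal W$. Reinterpret each predicate $P$ of $A$ in $\mathcal W$ by the formula $B_P$ substituted for it. In the resulting model $\mathcal W'$, the sentence $A$ fails at $w$.

Choose a countable set $W_0$ of worlds above $w$, containing $w$, with the following closure property. Whenever $u\in W_0$ does not force an implication $B\to C$ in $\Sigma_A$, some $u'\supseteq u$ in $W_0$ forces $B$ but not $C$. Restriction to $W_0$ does not change the forcing of members of $\Sigma_A$. Take $f:2^{<\omega}\to W_0$ from Lemma~\ref{lem:unravel}, pull back the valuation, and let $Z_0$ code $f$.

For infinite $\beta$, the union of the bases $f(s)$, with $s$ a finite prefix of $\beta$, is consistent. Go through a computable list of all rules of level at most $\ell$, adding each rule if consistency is preserved. The result is a maximal consistent base $w_\beta$, which is uniformly arithmetical in $\beta$ and $Z_0$.

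Let $M_\beta$ be the structure at $w_\beta$ in $\mathcal W'$. Since $w_\beta$ is a maximal world, $P(\vec a)$ holds in $M_\beta$ iff $M_{w_\beta}\models B_P(\vec a)$. This is arithmetical in $w_\beta$. A member of $\Sigma_A$ forced at a prefix $s$ of $\beta$ is forced in $\mathcal W'$ at $f(s)$, hence at $w_\beta$, and so is true in $M_\beta$.

\medskip
(ii)$\Rightarrow$(iii). Add each $\beta$ to the model as a maximal point carrying $M_\beta$. Atoms are persistent by hypothesis, so this is a tree model. By induction, the forcing of members of $\Sigma_A$ at finite nodes is unchanged. The only case to check is that an implication previously forced at $s$ is not refuted at a new point $\beta>s$. This holds because the implication is true in $M_\beta$.

\medskip
(iii)$\Rightarrow$(i). Given a tree model refuting $A$, we define another model on $K=2^{\leq\omega}$. It has predicates for equality, $+$, $\times$ and $Z_0$, with their standard values at all points. It has unary predicates $C$ and $F$, where $C(t)$ is forced on $\up s_t$ and $F(t)$ on $K\setminus\down s_t$. For each $P$ it has a predicate $P'$ defined by~\eqref{eq:prime}. All these values are finite unions of cones.

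At an infinite $\beta$, the predicate $C$ lists the finite prefixes of $\beta$. So there is a first-order formula $\pi_P(\vec x)$, independent of $\beta$, such that $\pi_P(\vec a)$ holds at $\beta$ iff $\beta$ forces $P(\vec a)$ in the tree model. Put
\[
B_P(\vec x)=\forall yP'(\vec x,y)\wedge\big(\forall yF(y)\to\pi_P(\vec x)\big).
\]
The sentence $\forall yF(y)$ is forced exactly at the infinite sequences. The sentence $\forall yP'(\vec a,y)$ is forced at all infinite sequences, and at just those finite ones that force $P(\vec a)$.

Thus $B_P(\vec a)$ agrees with $P(\vec a)$ at infinite sequences. A finite $s$ forces $B_P(\vec a)$ iff $s$ and all infinite sequences above it force $P(\vec a)$. By persistence, this holds iff $s$ forces $P(\vec a)$. So the new model refutes the corresponding instance of $A$. By Theorem~\ref{thm:real} and Lemma~\ref{lem:algebras}(ii), this instance is not valid.
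\end{proof}

\begin{theorem}[Structural validity, consistent reading]\label{thm:pi12}
In the consistent reading, the set of structurally valid sentences is $\Pi^1_2$-complete.
\end{theorem}
\begin{proof}
Condition (ii) of Proposition~\ref{prop:tree} says that there are a countable model, a parameter and codes of arithmetical formulas such that every $\beta$ satisfies a certain condition. That condition is $\Delta^1_1$, uniformly in $A$ and the codes, because truth of arithmetical formulas with set parameters is $\Delta^1_1$. So (ii) is $\Sigma^1_2$, and structural validity is $\Pi^1_2$.

For hardness, consider a sentence $\forall Z\exists X\psi(Z,X)$ about $\Nst$, with $\psi$ first-order. We use the predicates $E,+,\times,\varepsilon,Z$, which we call \emph{rigid}, together with a unary $X$ and a binary $U$. As before, $E$ replaces equality. Let $\gamma'$ say that $E$ is a congruence for the rigid predicates and $X$, and that $\mathit{Adj}$ holds. Put
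\begin{align*}
L(d,e)&=\forall x(x\eps d\to X(x))\wedge\forall x(x\eps e\to\neg X(x)),\\
\mathit{Ext}(d,e,d',e')&=\forall x\big((x\eps d\to x\eps d')\wedge(x\eps e\to x\eps e')\wedge\neg(x\eps d'\wedge x\eps e')\big).
\end{align*}
Let $D$ be the conjunction of the universal closures of the following formulas.
\begin{enumerate}
\item[(D1)] $R(\vec x)\vee\neg R(\vec x)$, for each rigid $R$.
\item[(D2)] $\big(\gamma'\wedge\theta_0(X)\wedge\neg\psi(Z,X)\big)^c$.
\item[(D3)] $\mathit{Ext}(d,e,d',e')\to\big(L(d',e')\to U(d',e')\big)\to U(d,e)$.
\end{enumerate}
Finally, let
\[
A=D\to\forall d\big(\forall x\neg(x\eps d)\to U(d,d)\big).
\]
By Proposition~\ref{prop:tree}, it suffices to show that some tree model refutes $A$ iff $\Nst\models\exists Z\forall X\neg\psi$.

\medskip
($\Rightarrow$) Suppose a point $k_0$ forces $D$ and $\forall x\neg(x\eps d_0)$, but not $U(d_0,d_0)$. By (D1), the rigid predicates are constant above $k_0$, so formulas built from them are evaluated classically there. By (D2), every infinite sequence above $k_0$ classically satisfies $\gamma'\wedge\theta_0(X)\wedge\neg\psi(Z,X)$. Hence the rigid predicates have a quotient $(M,Z)$ by $E$, and it satisfies $\mathit{Adj}$.

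Let $Y\subseteq M$ be arbitrary, and enumerate $M$ as $m_0,m_1,\dots$. Put $e_0=d_0$. For $j\geq1$, use $\mathit{Adj}$ to choose $d_j,e_j\in T$ whose sets of members are
\[
\{m_0,\dots,m_{j-1}\}\cap Y\qquad\mbox{and}\qquad\{m_0,\dots,m_{j-1}\}\setminus Y.
\]
Then $\mathit{Ext}(d_j,e_j,d_{j+1},e_{j+1})$ holds for all $j$. If $k_j\geq k_0$ does not force $U(d_j,e_j)$, then (D3) gives $k_{j+1}\geq k_j$ which forces $L(d_{j+1},e_{j+1})$ but not $U(d_{j+1},e_{j+1})$.

The resulting chain lies below an infinite sequence. That sequence forces every $L(d_j,e_j)$, so it interprets $X$ as $Y$. Hence $M\models\theta_0(Y)\wedge\neg\psi(Z,Y)$. Since $Y$ was arbitrary, $M\cong\Nst$ and $M\models\forall X\neg\psi(Z,X)$.

\medskip
($\Leftarrow$) Suppose $\Nst\models\forall X\neg\psi(Z,X)$. Identify numbers with their finite sets of members. The pairs of disjoint finite sets, ordered by inclusion in both coordinates, form a countable poset with root $(0,0)$. Let $s\mapsto(d_s,e_s)$ be the map onto it given by Lemma~\ref{lem:unravel}.

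On $2^{\leq\omega}$, interpret the rigid predicates everywhere as in $(\Nst,Z)$. Force $X(a)$ at $k$ iff $a\eps d_s$ for some finite $s\leq k$. Let $U(d,e)$ fail exactly at the finite $s$ with $d_s\subseteq d$ and $e_s\subseteq e$. This is a tree model, with a parameter coding $Z$ and the map $s\mapsto(d_s,e_s)$.

Clearly (D1) holds. So does (D2), since every infinite sequence carries an expansion of $(\Nst,Z)$. For (D3), suppose that $\mathit{Ext}(d,e,d',e')$ holds and $U(d,e)$ fails at $s$. Then $(d_s,e_s)\leq(d',e')$, so some finite $s'\geq s$ is mapped to $(d',e')$. This node does not force $U(d',e')$. It forces $L(d',e')$, because $d_{s''}$ is disjoint from $e'$ for all finite $s''$ comparable with $s'$. So $s$ does not force $L(d',e')\to U(d',e')$, as required.

The root therefore forces $D$ but not $U(0,0)$, and $A$ is refuted.
\end{proof}

The difference between the two readings is due entirely to negation.

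\begin{corollary}\label{cor:positive}
In both readings, a pure sentence without $\bot$ is structurally valid iff it is a theorem of $\CD$.
\end{corollary}
\begin{proof}
Only the consistent reading remains. Theorems of $\CD$ are structurally valid by Theorem~\ref{thm:kripke}. If $A$ is not one, take a countermodel on $2^{<\omega}$ as in the proof of Theorem~\ref{thm:cd}. Let every $M_\beta$ be the structure in which all atoms are true. It satisfies every sentence without $\bot$, so Proposition~\ref{prop:tree}(ii) holds.
\end{proof}

\section{Conclusion}

We have shown that the completeness theorems of propositional \Bes{} have no first-order counterpart for ordinary atomic rules with discharge. Validity is not axiomatizable over any admissible basis, and over full bases it is as complex as second-order arithmetic. Read together with the completeness theorem of~\cite{GP}, this shows that eigenvariable conditions in bases change the logic itself and cannot be regarded as a convenience of the proof.

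Closure under substitution separates the two accounts of absurdity. Explosion leads to an axiomatizable logic, but it is the logic of constant domains rather than intuitionistic logic. The consistency requirement gives classical proofs exactly their expected meaning, by Corollary~\ref{cor:classical}, and leaves the negation-free logic axiomatizable, by Corollary~\ref{cor:positive}. Yet the ecumenical logic which combines the two is $\Pi^1_2$-complete. At first order, then, the classical and intuitionistic notions of proof interact in a way that no effective calculus can describe.

Several questions remain. For finitely presented bases we have given only a lower bound on validity, and we have not determined the structurally valid sentences. It would be interesting to know whether some natural condition on bases, weaker than eigenvariable restrictions, already restores completeness. Finally, our arguments use the monotonicity of support, so the first-order form of the weak ecumenical semantics of~\cite{BPP} calls for a separate study.

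\end{document}
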